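\documentclass[aps,prl,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\yb}{\bar y}
\newcommand{\Nb}{\bar N}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\St}{\widetilde{\Sigma}}

\begin{document}

\title{Closed-form and invertible QED radiative corrections for semi-inclusive
deep-inelastic scattering at small transverse momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that QED radiation from the lepton in semi-inclusive deep-inelastic scattering reduces, at leading power in $q_T/Q$ and to all orders in $\alpha$, to one complex factor in impact-parameter space. This factor does not depend on the target, the detected hadron or the polarizations. We obtain it in closed form for any number of photons at any angle. The Born cross section then follows from the measured one by division, without a model for the structure functions, and the mixing of azimuthal modulations is given by an explicit matrix. The result also yields the next-to-leading order QED hard part of the collinear factorization approach at small $q_T$. It contains a double logarithm and is about 5\% at Electron-Ion Collider kinematics. Beyond one-photon exchange, we find that soft lepton-quark interference is azimuthally symmetric, and we derive the $y$ dependence of the positron-electron asymmetry.
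\end{abstract}
\maketitle

{\it Introduction ---}
Much of what is known about the transverse motion of quarks in the nucleon comes from semi-inclusive deep-inelastic scattering (SIDIS), $e(\ell)+N(P)\to e(\ell')+h(P_h)+X$.
The momentum transfer $q=\ell-\ell'$ sets the hard scale $Q^2=-q^2$, and the hadron momentum $\bm P_{hT}$ transverse to $\bm q$ sets a second scale $q_T=P_{hT}/z$, where $z=P\cdot P_h/P\cdot q$.
For $q_T\ll Q$ the cross section factorizes into transverse momentum dependent distributions (TMDs), which are separated by their azimuthal modulations~\cite{Collins,Bacchetta}.
Unobserved photons change the direction of the momentum that reaches the nucleon, and so distort both the $q_T$ spectrum and the modulations.

Two methods are used for these radiative corrections (RCs).
The traditional one gives the exact leptonic correction at $\Ord(\alpha)$ as a threefold integral over the structure functions~\cite{AI}.
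The factorized approach of Liu, Melnitchouk, Qiu and Sato~\cite{LMQS1} resums collinear radiation into lepton distribution and fragmentation functions (LDFs and LFFs), convoluted with a hard part taken at lowest order in QED.
These authors found distortions of up to 50\%.
They also gave a ``no-go theorem'' for conventional RCs, which stems from the dependence of the target spin components on the radiated momentum~\cite{LMQS2}.
The next-to-leading order (NLO) hard part has since been computed for inclusive scattering~\cite{CQWZ}.
For SIDIS, a recent comparison found that the two methods differ by up to 2\%, 7\% and 5\% at Jefferson Lab, HERMES and Electron-Ion Collider (EIC) kinematics, and proposed a hybrid of them~\cite{Comparison}.
All of these schemes take the Born structure functions as input, so extracting them requires iteration or a fit.
Two-photon exchange, omitted in that comparison, has been studied in a diquark model~\cite{LA} and through its absorptive part~\cite{SM,MZ}.

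In this paper we solve the problem analytically at leading power in $q_T/Q$, which is the accuracy of TMD factorization itself.
We show that
{\bf (1)}~all radiation from the lepton, collinear or not, multiplies the cross section in impact-parameter space by one universal function, which we compute;
{\bf (2)}~this function fixes the NLO hard part of the factorized formula of Ref.~\cite{LMQS1};
{\bf (3)}~the correction can be inverted with no hadronic model, and cancels in ratios; and
{\bf (4)}~lepton-quark interference adds a simple flavor-dependent factor.
All four results rest on one fact: in a frame where the two hadrons are collinear, the two leptons have the \emph{same} large transverse momentum.

The tools we use are established ones.
The exponentiation of soft photons in position space is due to Yennie, Frautschi and Suura~\cite{YFS}.
Anisotropic soft factors in impact-parameter space are known for heavy quarks~\cite{CGT}, jets and lepton pairs~\cite{HXYZ,SZZZ}, and Ref.~\cite{HXYZ} remarks on the corresponding QED effect in lepton-jet production.
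The idea of canceling a soft factor in Fourier-weighted asymmetries was introduced for QCD in Ref.~\cite{BGMP}.
To our knowledge, the multiplicative form of the SIDIS correction, its closed form and its inversion have not been given before.

{\it Factorization of leptonic radiation ---}
We take $P$ along $+z$ and $P_h$ along $-z$, and from here on the subscript $T$ refers to this frame.
We fix $x=Q^2/2P\cdot q$, $z$ and $y=P\cdot q/P\cdot\ell\equiv1-\yb$ away from their endpoints, and expand in $\lambda=\max(q_T,\Lambda)/Q$, where $\Lambda$ is a hadronic scale.
Hadron masses are neglected, as are powers of $m/Q$, with $m$ the lepton mass.
Since $\bm\ell_T-\bm\ell'_T=\bm q_T$ and $P\cdot\ell'=\yb\,P\cdot\ell$, at leading power $\ell'$ is $\ell$ boosted along $z$ by a rapidity $\Delta$, with
\begin{equation}
\Delta=-\ln\yb,\qquad
\ell_T=\frac{Q}{2\sinh(\Delta/2)}=\frac{Q\sqrt{\yb}}{y}.
\label{e.kin}
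\end{equation}
Azimuths are measured from $\bm\ell_T$.
That of $\bm q_T$ is $\phi_h+\pi$, where $\phi_h$ is the usual hadron azimuth.

Let $\Sigma(\bm q_T)=E'E_h\,d\sigma/d^3\ell'\,d^3P_h$, for any target spin $S$ and beam helicity.
Let $\Sigma_0$ be the same quantity without corrections to the lepton line, but with the vacuum polarization of the exchanged photon.
For one-photon exchange, our first result is
\begin{equation}
\Sigma(\bm q_T)=\int d^2\bm K_T\;r(\bm K_T)\,\Sigma_0(\bm q_T-\bm K_T),
\qquad\text{or}\qquad
\St(\bm b)=R(\bm b)\,\St_0(\bm b).
\label{e.fac}
\end{equation}
Here $\St(\bm b)=\int d^2\bm q_T\,e^{-i\bm b\cdot\bm q_T}\Sigma(\bm q_T)$, and the ``radiator'' $R$ is the transform of $r$.
Both sides are evaluated at the same $x$, $y$, $z$, $Q$ and spins, and the only kinematic variables in $R$ are $\bm b$, $Q$ and $y$.
The convolution holds at every order in $\alpha$.
Its error, relative to the unpolarized cross section, is $\Ord(\alpha\lambda)$ up to logarithms.

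To derive it, we start from the exact one-photon exchange expression
\begin{equation}
\Sigma\propto\int d^4K\;L_{\mu\nu}(\ell,\ell';K)\,
\frac{W^{\mu\nu}(\hat q,P,P_h,S)}{\widehat Q^4},
\qquad \hat q=q-K,\quad \widehat Q^2=-\hat q^2,
\label{e.exact}
\end{equation}
where $L_{\mu\nu}$ is summed over all unobserved radiation of total momentum $K$.
We need only two properties of the hadronic tensor, both standard consequences of QCD factorization~\cite{Collins,BBDM}.
It varies with $\hat q^\pm$ on the scale $Q$, and for $\hat q_T\gg\Lambda$ it falls at least as $1/\hat q_T^2$, up to logarithms.
The argument has three steps.

{\bf (i)} \emph{The exchanged photon stays hard.}
Positivity of the final-state momenta gives $\hat q^+\le q^+<0$ and $\hat q^-\ge P_h^-=zq^-$.
Since $-2q^+q^-=Q^2-q_T^2$, any radiation obeys
\begin{equation}
\widehat Q^2\ge z\,(Q^2-q_T^2).
\end{equation}
The only enhanced regions of the leptonic part of Eq.~(\ref{e.exact}) are therefore those of $L_{\mu\nu}$ itself, in which the radiation is soft or collinear to $\ell$ or $\ell'$.

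{\bf (ii)} \emph{Radiation with transverse momentum $k\gg\lambda Q$ is suppressed by $(\lambda Q/k)^2$.}
Let $k$ be the largest radiated transverse momentum.
If $K_T\sim k$, then $\hat q_T\sim k$, and $W^{\mu\nu}$ is of order $1/k^2$ instead of $1/(\lambda Q)^2$.
Otherwise the radiated transverse momenta must cancel each other.
Collinear particles alone cannot do this, because those along $\ell$ and those along $\ell'$ both point along $+\bm\ell_T$.
A cancellation thus needs a particle at a generic angle, whose distribution is smooth.
The density in $\bm K_T$ is then of order $1/k^2$, while $\int d^2\hat{\bm q}_T\,W^{\mu\nu}$ grows only logarithmically.
This gives the same suppression.

{\bf (iii)} \emph{The remaining radiation is soft.}
A particle at rapidity $\eta$ has energy $k_T\cosh\eta$.
The leptons are central and $L_{\mu\nu}$ has no singularity along the $z$ axis, so the rapidity distribution falls like the solid angle, $e^{-2|\eta|}d\eta$.
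We now drop $K^\pm$ in $W^{\mu\nu}/\widehat Q^4$ and make the eikonal approximation in $L_{\mu\nu}$~\cite{YFS}.
The relative error of both steps is of order $(k/Q)\cosh\eta$.
With the weights just found, it integrates to
\begin{equation}
\int d\eta\,e^{-2|\eta|}\int_0^Q\frac{dk}{k}\,
\min\!\Big[1,\frac{\lambda^2Q^2}{k^2}\Big]\frac{k\cosh\eta}{Q}=\Ord(\lambda).
\end{equation}
The eikonal amplitude is the Born lepton current times a spin-independent factor.
Equation~(\ref{e.fac}) follows, with
\begin{equation}
R(\bm b)=|F_1(Q^2)|^2\sum_X
\left|\frac{\langle X|Y|0\rangle}{\langle0|Y|0\rangle}\right|^2
e^{-i\bm b\cdot\bm K_T}.
\label{e.Rdef}
\end{equation}
Here $F_1$ is the Dirac form factor of the lepton, and $Y$ is the Wilson line that comes in along $\ell$ and goes out along $\ell'$.
The infrared regulator cancels between the two factors.

There is no conflict with the no-go theorem of Ref.~\cite{LMQS2}.
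The factor $R$ acts on the whole Fourier-transformed cross section, not on one structure function, and the spin is referred to $P$ and $P_h$, which radiation does not change.

{\it The radiator in closed form ---}
Let $\phi$ be the azimuth of $\bm b$, and define
\begin{equation}
L=\ln\frac{Q^2}{m^2},\qquad
\beta=\frac{2\alpha}{\pi}(L-1),\qquad
\Nb=i\,e^{\gamma_E}\,\bm b\cdot\bm\ell_T,\qquad
\rho=\frac{y^2}{4\yb\cos^2\phi}.
\end{equation}
For $|\cos\phi|\gg m/\ell_T$ we find, on the principal branch,
\begin{align}
R(\bm b)&=\mathcal N\;\Nb^{-\beta}\,\exp\Big[\frac{\alpha}{\pi}\,\Phi\Big],
\label{e.R}\\
\Phi&=-\Li(-\rho)-\big[\ln\rho-i\pi\,\mathrm{sgn}(\cos\phi)\big]\ln(1+\rho).
\label{e.Phi}
\end{align}
The normalization, $\ln\mathcal N=(\alpha/\pi)(\tfrac32L-2)+\Ord(\alpha^2)$, depends only on $Q^2/m^2$.
The dependence on $\bm b$ and $y$ is exact for any number of real and virtual photons.
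Only closed fermion loops modify it, starting at $\Ord(\alpha^2)$ in $\ln R$.

Without such loops the sum in Eq.~(\ref{e.Rdef}) exponentiates~\cite{YFS}, so that $R=|F_1|^2e^{\Omega}$ with
\begin{equation}
\Omega=-\frac{\alpha}{\pi}\int\frac{d^3k}{4\pi k^0}\,J_\ell^2\,e^{-i\bm b\cdot\bm k_T},
\qquad
J_\ell^\mu=\frac{\ell'^\mu}{\ell'\cdot k}-\frac{\ell^\mu}{\ell\cdot k}.
\end{equation}
We regulate with a photon mass $m_\gamma$ and combine the two denominators using $p_t=t\ell+(1-t)\ell'$, for which $p_t^2\equiv M_t^2=m^2+t(1-t)Q^2$.
The transverse part of $p_t$ is $\bm\ell_T$ for every $t$.
In the rest frame of $p_t$ one has $\bm b\cdot\bm k_T=b\,(k^0\sinh\chi+|\bm k|\,v\cosh\chi)$, where $v$ is a direction cosine and $\sinh\chi=\ell_T\cos\phi/M_t$.

Split the $|\bm k|$ integral at a value $k_1$ with $m_\gamma\ll k_1\ll1/(b\cosh\chi)$.
In units of $1/M_t^2$, the lower part gives $\ln(2k_1/m_\gamma)-1$.
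The upper part gives $-\gamma_E-\frac12\int_{-1}^1dv\,\ln[ik_1b(\sinh\chi+v\cosh\chi)]$.
With $b_0=2e^{-\gamma_E}$, their sum is
\begin{equation}
\int\frac{d^3k}{4\pi k^0}\frac{e^{-i\bm b\cdot\bm k_T}}{(p_t\cdot k)^2}
=\frac{1}{M_t^2}\Big[\ln\frac{b_0}{m_\gamma b}-h(\chi)\Big],
\qquad h(\chi)=\Big(\chi+\frac{i\pi}{2}\Big)\tanh\chi .
\end{equation}
Writing $\chi_0$ for the value of $\chi$ at $M_t=m$, and using $2\ell\cdot\ell'\int_0^1dt/M_t^2\to2L$, we obtain
\begin{equation}
\Omega=\beta\ln\frac{b_0}{m_\gamma b}
-\frac{\alpha}{\pi}\Big[2\ell\cdot\ell'\int_0^1\frac{dt}{M_t^2}\,h(\chi)-2h(\chi_0)\Big].
\label{e.Omega}
\end{equation}
This form is finite for every direction of $\bm b$, including $\cos\phi=0$.

Since $R(-\bm b)=R(\bm b)^*$, it suffices to take $\cos\phi>0$.
Put $u=2t-1$ and $A=1+4m^2/Q^2$, so that $M_t^2=Q^2(A-u^2)/4$ and $\sinh^2\chi=1/[\rho(A-u^2)]$.
The substitution $u\tanh\chi=\sqrt A\tanh\theta$ gives
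\begin{equation}
\frac{\tanh\chi\;du}{A-u^2}=\frac{d\theta}{\sqrt A},\qquad
\cosh\chi=C\cosh\theta,\qquad C^2=1+\frac{1}{A\rho}.
\end{equation}
For small $m$ we have $2\chi_0=L-\ln\rho$, and the endpoint $u=1$ lies at $2\theta_1=L-\ln(1+\rho)$.
The first term in the bracket of Eq.~(\ref{e.Omega}) becomes $4\int_0^{\theta_1}d\theta\,(\chi+i\pi/2)$.
For large $\theta_1$,
\begin{equation}
\int_0^{\theta_1}d\theta\,\mathrm{arccosh}(C\cosh\theta)
=\frac{\theta_1^2}{2}+\theta_1\ln C+\frac14\Big[\frac{\pi^2}{6}-\Li(C^{-2})\Big],
\end{equation}
because the two sides agree at $C=1$ and $C\,\partial_C$ of each equals $\theta_1-\frac12\ln(1-C^{-2})$.
The identity $\Li\big(\frac{\rho}{1+\rho}\big)=-\Li(-\rho)-\frac12\ln^2(1+\rho)$ then gives
\begin{equation}
\Omega=\beta\ln\frac{b_0}{m_\gamma b}
-\frac{\alpha}{\pi}\Big[\frac{L^2}{2}-L+\frac{\pi^2}{6}-(L-1)(\ln\rho-i\pi)-\Phi\Big].
\end{equation}
The form factor is~\cite{BMR}
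\begin{equation}
\ln|F_1|^2=-\beta\ln\frac{m}{m_\gamma}
+\frac{\alpha}{\pi}\Big[-\frac{L^2}{2}+\frac{3L}{2}-2+\frac{\pi^2}{6}\Big]+\Ord(\alpha^2),
\end{equation}
where the remainder is infrared finite~\cite{YFS}.
The sum of the last two equations is $\beta\,[\ln(b_0\sqrt\rho/bQ)-i\pi/2]+\ln\mathcal N+\alpha\Phi/\pi$.
Its first term equals $-\beta\ln\Nb$, which establishes Eq.~(\ref{e.R}).

{\it Hard part of the collinear formula ---}
The factorized formula of Ref.~\cite{LMQS1} reads, in the valence channel,
\begin{equation}
\Sigma=\int\frac{d\zeta}{\zeta^2}\int d\xi\;D_{e/e}(\zeta)\,f_{e/e}(\xi)\,
\widehat\Sigma(\xi\ell,\ell'/\zeta),
\label{e.co}
\end{equation}
and was evaluated there with $\widehat\Sigma=\Sigma_0$.
By step (ii), at small $q_T$ it is dominated by $\xi,\zeta\to1$, where $\hat{\bm q}_T=\bm q_T-(1-\xi)\bm\ell_T-(1-\zeta)\bm\ell_T$.
Its Fourier transform is therefore $\tilde f\,\tilde D$ times that of $\widehat\Sigma$.
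Here $\tilde f=\int d\xi\,e^{-i(1-\xi)\bm b\cdot\bm\ell_T}f_{e/e}(\xi)$, and similarly for $\tilde D$.
In the $\overline{\rm MS}$ scheme both functions have the $\Ord(\alpha)$ term~\cite{MN,Frixione}
\begin{equation}
\frac{\alpha}{2\pi}\Big[\frac{1+\xi^2}{1-\xi}\Big(\ln\frac{\mu^2}{(1-\xi)^2m^2}-1\Big)\Big]_+ .
\label{e.ldf}
\end{equation}
At large $|\Nb|$ the transform of $[(1+\xi^2)/(1-\xi)]_+$ is $\frac32-2\ln\Nb$.
With a factor $\ln(1-\xi)$ inside the bracket, it is $\ln^2\Nb+\frac{\pi^2}{6}-\frac74$.
Hence
\begin{equation}
\tilde f\,\tilde D=1+\frac{\alpha}{\pi}\Big[\Big(\frac32-2\ln\Nb\Big)\ln\frac{\mu^2}{m^2}
-2\ln^2\Nb+2\ln\Nb+2-\frac{\pi^2}{3}\Big].
\end{equation}
Comparison with Eq.~(\ref{e.fac}) shows that the transform of the hard part is $H\,\St_0$, with $H=R/(\tilde f\tilde D)$.
At NLO,
\begin{equation}
H=1+\frac{\alpha}{\pi}\Big[\,2\ln^2\Nb+\Big(\frac32-2\ln\Nb\Big)\ln\frac{Q^2}{\mu^2}
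+\Phi+\frac{\pi^2}{3}-4\Big].
\label{e.H}
\end{equation}
The lepton mass has canceled, as collinear factorization requires.
This is a check on Eq.~(\ref{e.R}).

Equation~(\ref{e.H}) is the complete leptonic NLO hard part at leading power, for all polarizations.
Using it in Eq.~(\ref{e.co}) where $\hat q_T\ll\widehat Q$ keeps every term of Ref.~\cite{LMQS1}, including hard collinear radiation, and removes the leading-power error at $\Ord(\alpha)$.
For $\mu\sim Q$ that error grows as $\alpha\ln^2(Q/q_T)$.

As an illustration, take electrons with $Q=\mu=10$~GeV and $y=0.4$, and $b=1$~GeV$^{-1}$ along $\bm\ell_T$.
Then $\beta=0.087$ and $\ln\Nb=3.54+i\pi/2$, and the formulas give
\begin{equation}
\ln R=-0.244-0.136\,i,\qquad H-1=0.046+0.052\,i .
\end{equation}
A lowest-order hard part combined with Eq.~(\ref{e.ldf}) thus overstates the real part of $\ln R$ by about 20\%.
It overstates the phase, which generates the odd azimuthal harmonics, by nearly 40\%.

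{\it Inversion and azimuthal modulations ---}
By Eq.~(\ref{e.Omega}), $R$ is the exponential of a finite function and has no zeros.
The Born cross section is therefore determined by data at a single beam energy and a single $(x,z,Q)$:
\begin{equation}
\St_0(\bm b)=\St(\bm b)/R(\bm b).
\label{e.inv}
\end{equation}
In particular, any ratio of transforms at equal $\bm b$, $Q$ and $y$ is free of leptonic radiation at leading power.
This covers spin asymmetries, ratios of hadron species and nuclear ratios.
It uses only Eq.~(\ref{e.fac}), so it also holds with fermion loops.
The radiative tail runs along $\bm\ell_T$ out to $K_T\sim Q$, so statements at fixed $\bm b$ require $bQ|\cos\phi|\gg1$.
The excluded wedge contributes only a power correction to angular integrals.

In momentum space, the inverse of the factor $\mathcal N\Nb^{-\beta}$ is a fractional derivative along $\bm n=\bm\ell_T/\ell_T$.
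Using $\int_0^\infty dK\,K^{-1-\beta}(1-e^{-iKs})=(is)^\beta\,\Gamma(1-\beta)/\beta$, and leaving out $\Phi$, we have
\begin{equation}
\Sigma_0(\bm q_T)=\frac{\beta\,(e^{\gamma_E}\ell_T)^\beta}{\mathcal N\,\Gamma(1-\beta)}
\int_0^\infty\frac{dK}{K^{1+\beta}}\Big[\Sigma(\bm q_T)-\Sigma(\bm q_T-K\bm n)\Big].
\end{equation}
Including $\Phi$ spreads the kernel in angle but keeps the radial weight $dK/K^{1+\beta}$.
The measured cross section falls as $K^{\beta-2}$, so data beyond a cutoff $q_{\max}$ contribute only at relative order $\beta(\lambda Q/q_{\max})^2$.
For the same reason, the $\Ord(K/Q)$ errors of Eq.~(\ref{e.fac}) integrate to $\Ord(\lambda)$.
The inversion is thus as accurate as the factorization.

To see how the modulations mix, define the Bessel moments and the harmonics of $R$ by
\begin{equation}
B_n(b)=\int d^2\bm q_T\,J_n(bq_T)\,e^{-in\phi_h}\,\Sigma(\bm q_T),
\qquad R=\sum_n i^n r_n\,e^{in\phi}.
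\end{equation}
Then $\St=\sum_n i^nB_ne^{in\phi}$, and Eq.~(\ref{e.fac}) becomes
\begin{equation}
B_n=\sum_k r_{n-k}\,B_k^{\rm Born}.
\label{e.mix}
\end{equation}
Because $R$ is even in $\phi$ and $R(-\bm b)=R(\bm b)^*$, the $r_n$ are real and $r_{-n}=(-1)^nr_n$.
Because $R\propto b^{-\beta}$, their ratios do not depend on $b$.
We write $(is)^{-\beta}=\int_0^\infty dK\,K^{\beta-1}e^{-iKs}/\Gamma(\beta)$ and use the Mellin transform of $J_n$ to find, for $n\ge1$,
\begin{equation}
\frac{r_n}{r_0}=(-1)^n\,
\frac{\Gamma\big(\frac{n+\beta}{2}\big)\,\Gamma\big(1-\frac\beta2\big)}
     {\Gamma\big(\frac\beta2\big)\,\Gamma\big(1+\frac{n-\beta}{2}\big)}
+\delta_n+\Ord(\alpha\beta),
\qquad
\delta_n=\frac{\alpha}{\pi}\,i^{-n}\langle\Phi\cos n\phi\rangle ,
\label{e.rn}
\end{equation}
where the brackets denote the average over $\phi$.
The first two wide-angle terms are
\begin{equation}
\delta_1=\frac{2\alpha}{\pi}\Big[\ln\frac{y^2}{16\yb}
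+\frac{2-y}{\sqrt{\yb}}\ln\frac{1+\sqrt{\yb}}{1-\sqrt{\yb}}\Big],
\qquad
\delta_2=\frac{\alpha}{\pi}\Big[y\ln\yb+\frac{y^2}{\yb}\ln y\Big].
\end{equation}
The first is the elementary integral $\alpha\langle|\cos\phi|\ln(1+\rho)\rangle$.
For the second, set $\kappa^2=y^2/4\yb$ and integrate by parts with $d\,\mathrm{Re}\,\Phi/d\rho=-\ln\rho/(1+\rho)$.
This gives $\delta_2=-(2\alpha/\pi)\kappa^2\langle\sin^2\phi\,\ln\rho/(\kappa^2+\cos^2\phi)\rangle$.
The average equals $2\yb\Delta/y-2\ln y$, as follows from the series $\kappa\sqrt{1+\kappa^2}/(\kappa^2+\cos^2\phi)=\sum_j(-\yb)^{|j|}e^{2ij\phi}$.

An isotropic Born cross section therefore acquires the moments
\begin{equation}
\frac{\int d^2\bm q_T\,J_n(bq_T)\cos n\phi_h\;\Sigma}{\int d^2\bm q_T\,J_0(bq_T)\,\Sigma}
=\frac{r_n}{r_0},
\end{equation}
whatever the shape of the TMDs.
At the kinematics above they are about $-0.084$ for $n=1$ and $0.045$ for $n=2$.
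The hadronic $\cos\phi_h$ moment falls as $1/Q$~\cite{Bacchetta}, so the radiative one dominates at large enough $Q$.

For a transversely polarized target, let $\mathcal S$, $\mathcal C$ and $\mathcal P$ be the $J_1$, $J_1$ and $J_3$ transforms of the Born coefficients of $\sin(\phi_h-\phi_S)$, $\sin(\phi_h+\phi_S)$ and $\sin(3\phi_h-\phi_S)$.
These are the Sivers, Collins and pretzelosity terms.
Applying Eq.~(\ref{e.mix}) to the coefficient of $e^{-i\phi_S}$ gives
\begin{equation}
\mathcal C_{\rm obs}=r_0\,\mathcal C+r_2\,\mathcal S+r_4\,\mathcal P,
\qquad
\mathcal S_{\rm obs}=r_0\,\mathcal S+r_2\,(\mathcal C+\mathcal P).
\end{equation}
This is the model-independent form of the mixing studied numerically in Ref.~\cite{LMQS2}.

{\it Lepton-quark interference ---}
Photons that attach only to the hadronic side belong to $W^{\mu\nu}$ and modify the evolution of the TMDs~\cite{BE}.
What remains at $\Ord(\alpha)$ is a second photon, real or virtual, between the lepton and the hadronic side.
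For this term we assume the usual regions of TMD factorization, as in Ref.~\cite{MZ}.
Photons collinear to $P$ or $P_h$ then enter the gauge links of the TMDs.
These links may depend on the lepton charge $e_\ell=\pm1$, but not on $y$ or on the lepton azimuth.

Soft photons couple to the Wilson lines of the struck quark, which has charge $e_q$ and momenta $p\parallel P$ and $p'\parallel P_h$.
They commute with soft gluons, and so give a separate factor.
We omit their attachment to closed quark loops, which is weighted by the sum of the quark charges and vanishes for degenerate $u$, $d$, $s$.
We also omit QCD corrections to the hard two-photon box.

The real soft term is $-2e_\ell e_qJ_\ell\cdot J_q$, with $J_q=p'/(p'\cdot k)-p/(p\cdot k)$.
Let $\omega^2=k_T^2+m_\gamma^2$, and let $\eta$ be the photon rapidity relative to $\ell$.
Then
\begin{equation}
\frac{\ell\cdot p}{\ell\cdot k\;p\cdot k}-\frac{\ell\cdot p'}{\ell\cdot k\;p'\cdot k}
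=\frac{2\,w(\eta)}{\omega^2},\qquad
w(\eta)=\frac{\sinh\eta}{\cosh\eta-a},\qquad
a=\frac{\bm k_T\cdot\bm\ell_T}{\omega\sqrt{\ell_T^2+m^2}}.
\end{equation}
By Eq.~(\ref{e.kin}), the term with $\ell'$ is the same function of $\eta-\Delta$.
Since $w(\pm\infty)=\pm1$, the rapidity integral is a pure boundary term,
\begin{equation}
\int d\eta\;J_\ell\cdot J_q=\frac{2}{\omega^2}\int d\eta\,\big[w(\eta)-w(\eta-\Delta)\big]
=\frac{4\Delta}{k_T^2+m_\gamma^2}.
\end{equation}
It is independent of the photon azimuth and of the lepton mass.
With the measure $4\pi\alpha\,d^2\bm k_T\,d\eta/16\pi^3$, the Fourier transform of the real term is $-(4\alpha/\pi)\,e_\ell e_q\,\Delta\ln(b_0/m_\gamma b)$.

The virtual term is the known sum of box and crossed box~\cite{CABCV}.
Let $\mathcal M_+$ and $\mathcal M_-$ be the Born amplitudes for equal and opposite lepton and quark helicities, so that $|\mathcal M_-/\mathcal M_+|=\yb$.
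In this basis the boxes multiply $\mathcal M_\pm$ by $1+(\alpha/\pi)e_\ell e_q[(\Delta-i\pi)\ln(Q^2/m_\gamma^2)+g_\pm]$, where
\begin{align}
g_+&=\frac y2\ln\frac{\yb}{y}-\frac{y(2-y)}{4}\Big[\ln^2\frac{\yb}{y}+\pi^2\Big],\\
g_-&=-\frac{y}{2\yb}(\ln y+i\pi)-\frac{y(2-y)}{4\yb^2}\ln y\,(\ln y+2i\pi).
\end{align}
The photon mass cancels against the real term.
Each contribution to $\St_0$ with flavor $q$ and helicity structure $\mathcal M_i\mathcal M_j^*$ is thus multiplied by
\begin{equation}
R(\bm b)\Big\{1+\frac{\alpha}{\pi}\,e_\ell e_q
\Big[4\Delta\ln\frac{bQ}{b_0}+g_i+g_j^*\Big]\Big\}.
\label{e.int}
\end{equation}
The imaginary part, $\mathrm{Im}\,g_-=-\pi y\,[\yb+(2-y)\ln y]/2\yb^2$, reproduces the function $C_1(y)=\yb+(2-y)\ln y$ that governs the T-odd asymmetries of Ref.~\cite{MZ}.
The braces in Eq.~(\ref{e.int}) do not depend on $\phi$.
After division by $R$, two-photon exchange therefore leaves no leading-power $\cos\phi_h$ modulation in the unpolarized cross section.

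Let $\bar\Sigma_\pm$ be the azimuthal average of the unpolarized $\St/R$ for $e^\pm$ beams.
Equation~(\ref{e.int}) gives
\begin{equation}
\frac{\bar\Sigma_+-\bar\Sigma_-}{\bar\Sigma_++\bar\Sigma_-}
=\frac{\alpha}{\pi}\,
\frac{\sum_qe_q^3\,\tilde f_{q/N}\tilde D_{h/q}}{\sum_qe_q^2\,\tilde f_{q/N}\tilde D_{h/q}}
\Big[4\Delta\ln\frac{bQ}{b_0}+2\,\frac{g_++\yb^2\,\mathrm{Re}\,g_-}{1+\yb^2}\Big]
+c(x,z,b,Q).
\end{equation}
Here $\tilde f_{q/N}$ and $\tilde D_{h/q}$ are the unpolarized TMDs in $b$ space, and the sums include antiquarks.
The $\Ord(\alpha)$ term $c$ allows for the lepton charge in the gauge links.
We do not compute it, but it is independent of $y$.
The $y$ dependence at fixed $x$, $z$, $b$ and $Q$ is therefore predicted by the ordinary TMDs.

{\it Outlook ---}
In the region where TMDs are measured, the rotation of the photon axis by QED radiation amounts to a translation in $\bm q_T$ with a known distribution.
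Analyses that already work in impact-parameter space can include it by multiplying their integrand by Eq.~(\ref{e.R}), or by Eq.~(\ref{e.int}) if interference is wanted.
Experiments can instead remove it with Eq.~(\ref{e.inv}), or avoid it by forming ratios.

These results hold at leading power in $q_T/Q$ and are best suited to the larger values of $Q$ at the EIC.
At low $Q$, or for $z$ near 1, hard photons and the exclusive radiative tail must be added from Eq.~(\ref{e.co}) or from the exact first-order calculation~\cite{AI}.
We have not made a numerical comparison with those methods.
Such a comparison would show how much of the difference reported in Ref.~\cite{Comparison} is due to Eq.~(\ref{e.H}).

\end{document}
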